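\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quasi-equational theories of finite regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the finite basis problem for quasi-identities of finite
semigroups. We show that a finite semigroup has no such basis if it contains
a two-element left or right zero semigroup with an identity adjoined. This
answers a question of Margolis, Saliola and Steinberg (Semigroup Forum 89:
236--248, 2014). We then solve the problem for completely regular semigroups
with solvable subgroups, for aperiodic regular monoids, and for aperiodic
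inverse semigroups. In particular, a finite band has a finite basis of
quasi-identities if and only if it is normal. The six-element Brandt monoid
has one, although it has no finite basis of identities.
\end{abstract}

\maketitle

\section{Introduction}
A semigroup $S$ is \emph{regular} if $x\in xSx$ for every $x\in S$. We write
$E(S)$ for its set of idempotents, ordered by
\[
 f\leq e\;\Leftrightarrow\;ef=fe=f,
\]
and $G_e$ for the maximal subgroup with identity $e$. A regular semigroup is
\begin{itemize}
\item \emph{completely regular} if it is a union of groups;
\item a \emph{band} if all its elements are idempotent;
\item \emph{inverse} if its idempotents commute.
\end{itemize}
A band is \emph{normal} if it satisfies $xyzt\approx xzyt$. A
\emph{rectangular group} is a direct product of a left zero semigroup, a
group and a right zero semigroup. A finite semigroup is \emph{aperiodic} if
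its subgroups are trivial. Monoids and inverse semigroups are always treated
as plain semigroups.

A \emph{quasi-identity} is a universally quantified implication
\[
 u_1\approx v_1\ \&\ \cdots\ \&\ u_k\approx v_k\ \rightarrow\ u\approx v
\]
between equations of words, and a \emph{quasivariety} is a class defined by
quasi-identities. For a finite semigroup $S$, the quasivariety $\Q(S)$
generated by $S$ consists of the semigroups whose elements are separated by
homomorphisms into $S$. We call $S$ \emph{finitely q-based} if finitely many
quasi-identities define $\Q(S)$. We call $S$ \emph{strongly nonfinitely
q-based} if it embeds in no finitely q-based finite semigroup.

The problem of describing the finitely q-based finite semigroups has been
studied since the 1970s. Gerhard and Shafaat~\cite{gs} described the
quasivarieties of normal bands, all of which are finitely based.
Ol'shanskii~\cite{ol} proved that a finite group is finitely q-based if and
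only if its Sylow subgroups are abelian. Sapir~\cite{sap80} proved that a
finite completely simple semigroup is finitely q-based if and only if it is a
rectangular group whose subgroups have abelian Sylow subgroups. Margolis and
Sapir~\cite{ms} showed that every finite semigroup lies in a locally finite,
finitely based quasivariety. Jackson and Volkov~\cite{jv} showed that a finite
semigroup is not finitely q-based if its quasivariety contains a $3$-nilpotent
semigroup with a nonzero product, or a semigroup of index greater than two.

Let $L=\{1,+,-\}$ be the monoid in which $+$ and $-$ are left zeros. Margolis,
Saliola and Steinberg~\cite{mss} proved that $L$ is not finitely q-based. They
asked whether the same holds for every finite band, completely regular
semigroup, or arbitrary finite semigroup that contains $L$ or its dual
\cite[Problem~13]{mss}. They also remarked on how few finitely q-based
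semigroups are known. Our first theorem answers their question in its most
general form.

\begin{theorem}\label{thm:L}
A finite semigroup containing $L$ or its dual is not finitely q-based.
\end{theorem}

This is the starting point for two classifications. To state the first, we
need some language for homomorphisms between subgroups. An \emph{arrow} is a
homomorphism $\alpha\colon G\to H$ of finite groups. A \emph{morphism} from
$\alpha$ to an arrow $\alpha_1\colon G_1\to H_1$ is a pair of homomorphisms
$\varphi\colon G\to G_1$ and $\psi\colon H\to H_1$ with
$\alpha_1\varphi=\psi\alpha$.

Let $S$ be a finite completely regular semigroup such that $E(S)$ is a normal
band. For idempotents $f\leq e$, the map $x\mapsto xf$ is an arrow
$G_e\to G_f$. These are the \emph{structure arrows} of $S$. An element $g\in G$
is \emph{visible} in an arrow $\alpha\colon G\to H$ if $\varphi(g)\neq1$ for
some morphism $(\varphi,\psi)$ from $\alpha$ to a structure arrow of $S$. Let
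$d$ be the least common multiple of the exponents of the derived subgroups
$G_e'$. For an abelian group $A$, put $A[d]=\{x\in A\mid x^d=1\}$. With each
arrow $\alpha\colon G\to H$ we associate the arrow
\[
 \alpha^\sharp\colon (H/H')[d]\times G\to H/H',\qquad
 (x,y)\mapsto x\cdot\alpha(y)H'.
\]

\begin{theorem}\label{thm:cr}
For a finite completely regular semigroup $S$, consider these conditions:
\begin{enumerate}[$(1)$]
\item $E(S)$ is a normal band;
\item every subgroup of $S$ has abelian Sylow subgroups;
\item for every structure arrow $\alpha$ of $S$ and every $g\neq1$ in
$\ker\alpha$, the element $(1,g)$ is visible in $\alpha^\sharp$.
\end{enumerate}
Then $S$ embeds in a finitely q-based finite semigroup if and only if $(1)$
and $(2)$ hold. If the subgroups of $S$ are solvable, then $S$ is finitely
q-based if and only if $(1)$, $(2)$ and $(3)$ hold.
\end{theorem}

All three conditions can be decided from the multiplication table. If the
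subgroups of $S$ are abelian, then $d=1$ and both (2) and (3) are automatic.
Thus a finite band is finitely q-based exactly when it is normal.

Condition (3) cannot be omitted. Consider the $18$-element union of the
symmetric group $S_3$ and the alternating group $A_4$, with a structure arrow
$\alpha\colon S_3\to A_4$ whose kernel has order three. Here
$\ker\alpha^\sharp$ is a copy of $S_3$. Every morphism from $\alpha^\sharp$ to
a structure arrow sends this copy into a group of order at most three, and so
kills its elements of order three.

The second classification involves the \emph{Brandt monoid} $B_2^1$. It
consists of the four $2\times2$ matrix units $E_{ij}$, the zero matrix and
the identity matrix. Removing the identity leaves the semigroup $B_2$.

\begin{theorem}\label{thm:ap}
Let $S$ be a finite aperiodic semigroup that is either a regular monoid or an
inverse semigroup. The following are equivalent:
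\begin{enumerate}[$(1)$]
\item $S$ is finitely q-based;
\item $S$ embeds in a finitely q-based finite semigroup;
\item $S$ embeds in a direct power of $B_2^1$.
\end{enumerate}
\end{theorem}

The monoid $B_2^1$ has no finite basis of identities~\cite{per}, and it lies
in no locally finite, finitely based variety~\cite{sap87}. Hence a finite
semigroup can have a finite basis of quasi-identities and no finite basis of
identities. We know of no earlier example of this. We do not obtain an exact
criterion for completely regular semigroups with nonsolvable subgroups, nor for
arbitrary finite semigroups.

Our approach is modelled on the solution by Gao and Zhou~\cite{gz} of the
finite basis problem for the flat semirings $S(W)$. For their negative result,
which builds on~\cite{jrz}, they attach algebras to hypergraphs of large
girth. A subalgebra with few generators sees only a forest, whose colourings
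supply separating maps, while the whole hypergraph forces a collapse. For
their positive result, they sort separating maps into boundedly many
configurations and show that the failure of each configuration is witnessed in
a bounded subalgebra. We carry both halves over to quasivarieties. Ideal
quotients are no longer available, so our local maps must be homomorphisms,
and duality for finite modules takes the place of Dickson's lemma. Large girth
was used earlier for quasivarieties of graphs and hypergraphs
in~\cite{cai,hj}.

Say that a semigroup is \emph{$n$-locally in $\Q(S)$} if each of its
subsemigroups with at most $n$ generators belongs to $\Q(S)$. Both halves of
the argument rest on the following criterion.

\begin{lemma}\label{lem:local}
A finite semigroup $S$ is finitely q-based if and only if, for some $n$, every
finite semigroup that is $n$-locally in $\Q(S)$ belongs to $\Q(S)$.
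\end{lemma}

Section~\ref{sec:prelim} proves this lemma and reduces the completely regular
case to arrows. Section~\ref{sec:neg} constructs semigroups and arrows from
graphs and derives all the necessary conditions. Section~\ref{sec:pos} proves
that these conditions are sufficient.

\section{Preliminaries}\label{sec:prelim}
We use Green's relations $\mathscr R$, $\mathscr L$ and $\mathscr D$, and
standard facts on coprime action and transfer, for which see~\cite{isa}. The
term $n$-generated means generated by at most $n$ elements.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
If a basis involves at most $n$ variables, then it holds in every semigroup
that is $n$-locally in $\Q(S)$.

Conversely, let $n$ have the stated property. The $n$-generated free semigroup
in the variety of $S$ is finite. So finitely many identities of $S$ reduce each
word in $n$ variables to one of finitely many words. Let $\Sigma$ consist of
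these identities and the finitely many quasi-identities of $S$ formed from
those words. An $n$-generated model of $\Sigma$ has a finite presentation in
those words, and therefore lies in $\Q(S)$. By~\cite{ms}, we may add finitely
many quasi-identities of $S$ to $\Sigma$ so that all its models are locally
finite. Every finitely generated subsemigroup of a model is then finite and
$n$-locally in $\Q(S)$, hence in $\Q(S)$. Thus $\Sigma$ defines $\Q(S)$.
\end{proof}

\begin{lemma}\label{lem:simple}
Every completely simple subsemigroup of a finitely q-based finite semigroup
$U$ is a rectangular group whose subgroups have abelian Sylow subgroups.
\end{lemma}

\begin{proof}
Let $C$ be the direct product of all completely simple subsemigroups of $U$.
Each factor embeds in $C$. Choose $r$ so that all $r$th powers in $U$ are
idempotent. The completely simple members of $\Q(U)$ are those satisfying
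$(xy)^rx\approx x$. Their homomorphic images in $U$ are completely simple, so
they form the quasivariety $\Q(C)$. Hence $C$ is finitely q-based, and Sapir's
theorem~\cite{sap80} applies.
\end{proof}

We recall some facts from~\cite[Chapters II and IV]{pr}. A completely regular
semigroup $T$ is a semilattice of completely simple semigroups, and $E(T)$ is
a band if and only if these components are rectangular groups. A band is
normal if and only if it contains neither $L$ nor its dual. If $E(T)$ is a
normal band, then $T$ is a strong semilattice of rectangular groups. In that
case the idempotents of each monoid $eTe$ are central in it. Moreover, the maps
$t\mapsto ete$ and $t\mapsto t^0$ are endomorphisms of $T$, where $t^0$ is the
identity of the subgroup containing $t$.

For the next two lemmas, let $S$ be a finite completely regular semigroup that
satisfies conditions (1) and (2) of Theorem~\ref{thm:cr} and is not completely
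simple. Then $S$ contains a two-element semilattice. Let $\cG$ be the class of
finite groups in $\Q(S)$.

An arrow is \emph{admissible} if both its groups lie in $\cG$ and every
nonidentity element of its kernel is visible. A \emph{subarrow} of
$\alpha\colon G\to H$ is a restriction $G_1\to H_1$ to subgroups with
$\alpha(G_1)\leq H_1$. It is \emph{$n$-generated} if both $G_1$ and $H_1$ are.
Subarrows of structure arrows of $S$ are admissible. We shall often use the
fact that an element is visible whenever some morphism sends it to a visible
element.

\begin{lemma}\label{lem:member}
Let $T$ be a finite completely regular semigroup such that $E(T)$ is a normal
band. Then $T\in\Q(S)$ if and only if $E(T)\in\Q(S)$ and all structure arrows
of $T$ are admissible.
\end{lemma}

\begin{proof}
A homomorphism $T\to S$ restricts to a morphism from each structure arrow of
$T$ to a structure arrow of $S$. This gives necessity.

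For sufficiency, let $s\neq t$ in $T$. If $s^0\neq t^0$, use the homomorphism
$T\to E(T)$. Otherwise $s$ and $t$ lie in one group $G_e$. Since $eTe$ is a
retract of $T$, it is enough to separate them in $eTe$. Let $z$ be the least
idempotent of $eTe$. If $sz\neq tz$, use the homomorphism $u\mapsto uz$ onto
$G_z\in\cG$. If $sz=tz$, then $s^{-1}t$ lies in the kernel of $G_e\to G_z$.
Choose a morphism $(\varphi,\psi)$ witnessing that it is visible. Send
$u\in G_e$ to $\varphi(u)$, and send each element $u$ of the ideal
$eTe\setminus G_e$ to $\psi(uz)$. This is a homomorphism into $S$ because
$(\varphi,\psi)$ is a morphism, and it separates $s$ from $t$.
\end{proof}

\begin{lemma}\label{lem:star}
The semigroup $S$ is finitely q-based if and only if the following holds for
some $n$:
\begin{itemize}
\item[$(\star_n)$] an arrow between members of $\cG$ is admissible whenever
all its $n$-generated subarrows are admissible.
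\end{itemize}
\end{lemma}

\begin{proof}
For an arrow $\alpha\colon G\to H$, let $[\alpha]$ be the disjoint union of the
groups $G$ and $H$, with $gh=\alpha(g)h$ and $hg=h\alpha(g)$ for $g\in G$ and
$h\in H$. By Lemma~\ref{lem:member}, $[\alpha]\in\Q(S)$ exactly when $\alpha$
is admissible. Any $n$ elements of $[\alpha]$ lie in $[\alpha_1]$ for some
$n$-generated subarrow $\alpha_1$. So necessity follows from
Lemma~\ref{lem:local}.

Now assume $(\star_n)$, and let $T$ be finite and $n'$-locally in $\Q(S)$,
where $n'\geq2n+2$ is large in terms of $S$. Then $T$ is completely regular
and $E(T)$ is a normal band. The bands in $\Q(S)$ form a finitely based
quasivariety by~\cite{gs}, so $E(T)\in\Q(S)$. The direct product of the
maximal subgroups of $S$ is finitely q-based by~\cite{ol}, so the subgroups of
$T$ lie in $\cG$. The two groups of an $n$-generated subarrow of a structure
arrow of $T$ together form an $n'$-generated subsemigroup. Hence that subarrow
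is admissible. Now $(\star_n)$ and Lemma~\ref{lem:member} give $T\in\Q(S)$, and
Lemma~\ref{lem:local} applies.
\end{proof}

The last two lemmas of this section are needed for both the negative and the
positive results. The first is a form of a splitting theorem of
Taunt~\cite{tau}.

\begin{lemma}\label{lem:split}
Let $H$ be a finite group with abelian Sylow subgroups, and let $C$ be a
nonabelian solvable normal subgroup. Then $H$ has a complemented abelian
normal subgroup $F\neq1$ such that $F\leq C'$ and $F\cap Z(C)=1$.
\end{lemma}

\begin{proof}
Let $N$ be maximal among the abelian normal subgroups of $H$ inside $C$. Let
$M/N\leq C/N$ be a minimal normal subgroup of $H/N$. Then $M/N$ is a $q$-group
for some prime $q$, and $M$ is nonabelian. Write $M=UQ$, where $U$ is the
$q'$-part of $N$ and $Q$ is a Sylow $q$-subgroup of $M$. Put $F=[U,Q]$, so that
$U=F\times C_U(Q)$. Since $U$ and $Q$ are abelian, $F=M'$. Hence $F$ is
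nontrivial, normal in $H$ and contained in $C'$. Also
$F\cap Z(C)\leq C_F(Q)=1$. The Frattini argument gives $H=UN_H(Q)=FN_H(Q)$, and
$F\cap N_H(Q)=C_F(Q)=1$.
\end{proof}

The second is a special case of the Sch\"utzenberger representation. We
identify $B_2^1$ with the monoid of all partial injections of a two-element set
other than the transposition.

\begin{lemma}\label{lem:sch}
Let $T$ be a finite aperiodic semigroup with commuting idempotents, and let
$R$ be an $\mathscr R$-class. If $r,s\in R$ and $rt=st\in R$, then $r=s$.
Consequently, if $|R|\leq2$, the partial action of $T$ on $R$ by right
multiplication gives a homomorphism $T\to B_2^1$.
\end{lemma}

\begin{proof}
Choose $t'\in T^1$ with $rtt'=r$, and let $g$ be the idempotent power of $tt'$.
Then $rg=sg=r$. Similarly there is an idempotent $h$ with $rh=sh=s$. Hence
$r=rhg=rgh=s$. So $T$ acts on $R$ by partial injections, and by aperiodicity
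no element acts as a transposition.
\end{proof}

\section{Nonfinite basability}\label{sec:neg}
Fix integers $m\geq2$ and $k>n\geq1$. Let $\Theta$ be the graph in which two
\emph{poles} are joined by $m$ internally disjoint paths of length $2k$. We
call these paths the \emph{branches}. A subgraph with at most $2n$ edges is a
forest that does not connect the poles. Our first two constructions share the
following reason for collapsing in every small semigroup.

\begin{lemma}\label{lem:poles}
Let $T$ be a semigroup that contains the vertices of $\Theta$. Suppose that
for each edge $\eps=uv$ there are $x_\eps,y_{\eps,u},y_{\eps,v}\in T$ such that
\[
 x_\eps y_{\eps,u}=u,\qquad x_\eps y_{\eps,v}=v,\qquad
 x_\delta y_{\eps,u}=x_\delta y_{\eps,v}
\]
for all edges $\delta$ on branches other than that of $\eps$. Then every
homomorphism $\varphi$ from $T$ to a semigroup with fewer than $m$ elements
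identifies the poles.
\end{lemma}

\begin{proof}
Otherwise we can choose, on each branch, an edge whose ends have different
images. Two of the chosen edges, say $\delta$ and $\eps=uv$, satisfy
$\varphi(x_\delta)=\varphi(x_\eps)$. Then
$\varphi(u)=\varphi(x_\delta y_{\eps,u})=\varphi(x_\delta y_{\eps,v})
=\varphi(v)$, a contradiction.
\end{proof}

By Lemma~\ref{lem:local}, a finite semigroup $S$ is therefore strongly
nonfinitely q-based if, for all $m$ and $n$, some finite $T$ as in
Lemma~\ref{lem:poles} is $n$-locally in $\Q(S)$. In the next proof, the use of
connected components to obtain homomorphisms into $L$ is taken
from~\cite{mss}.

\begin{proposition}\label{prop:L}
The monoid $L$ is strongly nonfinitely q-based.
\end{proposition}

\begin{proof}
Colour the edges of the $j$th branch, in order, by
\[
 (j,1),\ldots,(j,k),(j,1),\ldots,(j,k).
\]
Let $T$ be the set of all vertices and edges of $\Theta$. For each colour $c$,
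define $\pi_c\colon T\to L$ as follows. The two edges of colour $c$ go to $1$.
The vertices and edges between them on their branch go to $+$. Everything else
goes to $-$. Thus $\pi_c$ differs at the two ends of an edge exactly when the
edge has colour $c$.

The \emph{cell} of a vertex $v$ is $\{v\}$, and the cell of an edge $\eps=uv$
is $\{\eps,u,v\}$. If $\eps$ has colour $c$, then $\pi_c$ maps its cell
bijectively onto $L$. Every other $\pi_{c'}$ is constant on this cell, with
value $+$ or $-$. For $t\in T$ and a vertex $v$, put $vt=v$. For an edge $\eps$
of colour $c$, let $\eps t$ be the element of the cell of $\eps$ on which
$\pi_c$ has the value $\pi_c(t)$. Then every $\pi_c$ preserves products. The
elements $(rs)t$ and $r(st)$ lie in the cell of $r$ and agree under every
$\pi_c$, so they are equal. Hence $T$ is a semigroup. It satisfies the
hypothesis of Lemma~\ref{lem:poles} with $x_\eps=\eps$ and $y_{\eps,u}=u$.

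Any $n$ elements of $T$ lie in a subgraph $T_1$ with at most $n$ edges, and
$T_1$ is a subsemigroup. Since $st$ lies in the same component of $T_1$ as $s$,
every map $T_1\to\{+,-\}$ that is constant on components is a homomorphism.
These maps separate elements of different components.

A connected subgraph containing both edges of one colour has more than $k$
edges. So the edges in a component of $T_1$ have distinct colours. An edge of
colour $c$ is then separated from the rest of its component by $\pi_c$. Two
vertices of a component are separated by $\pi_c$ for any colour $c$ on the path
joining them. Thus $T_1\in\Q(L)$.
\end{proof}

When $a_0=b_0$ is a zero, the next proposition is a case of the theorem of
Jackson and Volkov~\cite{jv}. We need it without that assumption.

\begin{proposition}\label{prop:twin}
Let a finite semigroup $S$ contain elements $a,b,a_0,b_0$ such that
$s_0t=st_0=s_0t_0$ for all $s,t\in\{a,b\}$, and
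\[
 aa=a_0a_0,\qquad ba=b_0a_0,\qquad bb=b_0b_0,\qquad ab\neq a_0b_0.
\]
Then $S$ is strongly nonfinitely q-based.
\end{proposition}

\begin{proof}
The hypotheses give $a\neq a_0$ and $b\neq b_0$. They also give the following
rule: a word of length at least two in $a,b,a_0,b_0$, other than the word
$ab$, keeps its value when every $a$ and $b$ is replaced by $a_0$ and $b_0$.
Indeed, such a word contains a letter with subscript $0$ or one of the factors
$aa,ba,bb$, and the subscript spreads to adjacent letters.

Let $U$ be the subsemigroup generated by $a_0$ and $b_0$. Take sets of new
symbols $X=\{x_\eps\}$ and $Y=\{y_{\eps,u}\}$, where $\eps$ is an edge of
$\Theta$ and $u$ is an end of $\eps$. Partition $X\times Y$ into the following
classes:
\begin{itemize}
\item for each vertex $u$, the class
$\{(x_\eps,y_{\eps,u})\mid u\in\eps\}$, which we identify with $u$;
\item for edges $\delta$ and $\eps=uv$ on different branches, the class
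$\{x_\delta\}\times\{y_{\eps,u},y_{\eps,v}\}$;
\item a singleton class for each remaining pair.
\end{itemize}
Let $Z$ be the set of classes, and let $T$ be the disjoint union of $X$, $Y$,
$Z$ and $U$. Let $\tau\colon T\to U$ fix $U$ and send $X,Y,Z$ to
$a_0,b_0,a_0b_0$, respectively. Define $st$ to be the class of $(s,t)$ if
$(s,t)\in X\times Y$, and $\tau(s)\tau(t)$ otherwise. Then $\tau$ preserves
products, and both bracketings of $rst$ give $\tau(r)\tau(s)\tau(t)$. So $T$ is
a semigroup, and it satisfies the hypothesis of Lemma~\ref{lem:poles}.

Any $n$ elements of $T$ lie in a subsemigroup
$T_1=X_1\cup Y_1\cup X_1Y_1\cup U$, where $X_1$ and $Y_1$ consist of all symbols
indexed by a set $E_1$ of at most $2n$ edges. For $X_2\subseteq X_1$ and
$Y_2\subseteq Y_1$, call the pair $(X_2,Y_2)$ \emph{saturated} if
$X_2\times Y_2$ is a union of classes of the partition restricted to
$X_1\times Y_1$. Such a pair \emph{marks} the elements of
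$X_2\cup Y_2\cup X_2Y_2$. Send $X_2$ to $a$, $Y_2$ to $b$ and $X_2Y_2$ to $ab$,
and send each unmarked $t\in T_1$ to $\tau(t)$. By saturation and the rule
above, this is a homomorphism $T_1\to S$. It differs from $\tau$ exactly on the
marked elements.

Let $s\neq t$ in $T_1$ with $\tau(s)=\tau(t)$. They are not both in $U$. To
separate them, it suffices to mark exactly one of them. We use the first of
the following cases that applies, interchanging $s$ and $t$ if necessary.
\begin{enumerate}[(a)]
\item If $s\in X_1\cup Y_1$, use $(\{s\},\varnothing)$ or
$(\varnothing,\{s\})$.
\item If $s$ is a class other than a vertex, then $s$ has the form
$X_2\times Y_2$. This pair marks no other class.
\item If $s$ is a vertex other than a pole, take all $x_\eps$ and $y_{\eps,s}$
with $s\in\eps\in E_1$. These edges lie on one branch, so the other classes
that arise are singletons of the third kind. No other vertex is marked.
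\item If $s$ is a pole, take all symbols indexed by the edges of the component
of $s$ in the graph with edge set $E_1$. This pair is saturated, and it does not
mark the other pole.
\end{enumerate}
Hence $T_1\in\Q(S)$.
\end{proof}

\begin{proposition}\label{prop:inverse}
A finite aperiodic inverse semigroup $S$ either belongs to $\Q(B_2^1)$ or is
strongly nonfinitely q-based.
\end{proposition}

\begin{proof}
Call an idempotent $e$ \emph{irreducible} if there is a greatest idempotent
$e^-$ strictly below it. Conjugation shows that this property is shared by
$\mathscr D$-related idempotents.

Suppose that $e_1,e_2,e_3$ are distinct $\mathscr D$-related irreducible
idempotents. Choose $a$ and $b$ with
\[
 aa^{-1}=e_1,\qquad a^{-1}a=bb^{-1}=e_2,\qquad b^{-1}b=e_3.
\]
Put $a_0=e_1^-a=ae_2^-$ and $b_0=e_2^-b=be_3^-$. Then
$a_0b=ab_0=a_0b_0=e_1^-ab\neq ab$. For every other pair
$(s,t)\in\{a,b\}^2$, the idempotents $s^{-1}s$ and $tt^{-1}$ are distinct and
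$\mathscr D$-related, hence incomparable. Their product therefore lies below
both $(s^{-1}s)^-$ and $(tt^{-1})^-$. It follows that $st=s_0t=st_0=s_0t_0$, and
Proposition~\ref{prop:twin} applies.

Otherwise the $\mathscr R$-class of each irreducible idempotent has at most two
elements. Let $x\neq y$ in $S$. We may assume that $x\not\leq y$ in the natural
order. Let $h$ be the idempotent power of $yx^{-1}$. By aperiodicity
$h=hyx^{-1}$, so $hx\leq y$. Hence $xx^{-1}\not\leq h$. Choose an idempotent $e$
minimal subject to $e\leq xx^{-1}$ and $e\not\leq h$. Then $e$ is irreducible,
with $e^-=eh$, and $ex\mathrel{\mathscr R}e$. If $ex=ey$, then $e=eyx^{-1}$ and
so $e\leq h$. Thus $ex\neq ey$, and the homomorphism of Lemma~\ref{lem:sch} for
the $\mathscr R$-class of $e$ separates $x$ from $y$.
\end{proof}

We turn to condition (3) of Theorem~\ref{thm:cr}. For the rest of this section,
$S$ is as in Lemma~\ref{lem:star}, its subgroups are solvable, and $(\star_n)$
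holds. Given an arrow $\alpha\colon G\to H$ and a normal subgroup $F$ of $H$,
let $\alpha^F$ be the first projection
\[
 \{(h,y)\in H\times G\mid h\in F\alpha(y)\}\to H.
\]

\begin{lemma}\label{lem:girth}
Let $F\leq H'$ be an abelian normal subgroup of $H$. If $g\in\ker\alpha$ is
visible in $\alpha$, then $(1,g)$ is visible in $\alpha^F$.
\end{lemma}

\begin{proof}
A morphism $(\varphi,\psi)$ witnessing that $g$ is visible maps $\alpha$ onto an
admissible arrow $\alpha_1$. It induces a morphism
$\alpha^F\to\alpha_1^{\psi(F)}$. We may therefore assume that $\alpha$ is
admissible.

By Erd\H{o}s's theorem~\cite{erd}, there is a finite graph $(V,E)$ with girth
greater than $|S|$ and chromatic number greater than $|F|^n$. Orient its edges
arbitrarily. Let $\widehat G\leq H^E\times G$ be the group of all elements
\[
 \bigl((x_u^{-1}x_v\,\alpha(y))_{uv\in E},\;y\bigr)
 \qquad(x\in F^V,\ y\in G),
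\]
and let $\widehat\alpha\colon\widehat G\to H^E$ be the first projection. Both
groups lie in $\cG$.

Consider an $n$-generated subarrow of $\widehat\alpha$. The functions $x$ that
represent the generators of its domain colour $V$ with at most $|F|^n$ colours.
So some edge $\eps$ is monochromatic. The $\eps$-coordinate equals $\alpha(y)$ on
each generator, and hence on the whole domain. Thus the projection to $G$ and
the projection to the coordinate $\eps$ form a morphism from the subarrow to
$\alpha$. This morphism is injective on the kernel of the subarrow, which is
therefore admissible. By $(\star_n)$, the arrow $\widehat\alpha$ is admissible.
Choose a morphism $(\varphi,\psi)$ from $\widehat\alpha$ to a structure arrow
with $\varphi(1,g)\neq1$.

Let $\psi_\eps$ be the restriction of $\psi$ to the factor $H$ indexed by
$\eps$, and let $E_0$ be the set of edges for which $\psi_\eps(H)$ is
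nonabelian. For each $\eps\in E_0$, choose a noncentral element of
$\psi_\eps(H)$. Images of different factors commute, so the chosen elements are
distinct. Hence $|E_0|\leq|S|$, and $E_0$ is a forest. There are consequently
integers $k_v$, for $v\in V$, with $k_v-k_u=1$ on every oriented edge
$uv\in E_0$. Since $F$ is abelian, the formula
\[
 \lambda(x\alpha(y),y)=\bigl((x^{k_v-k_u}\alpha(y))_{uv\in E},\;y\bigr)
 \qquad(x\in F,\ y\in G)
\]
defines a homomorphism from the domain of $\alpha^F$ to $\widehat G$. If
$\eps\notin E_0$, then $\psi_\eps$ kills $F$, because $F\leq H'$. Therefore
\[
 \psi\widehat\alpha\lambda(h,y)=\prod_{\eps\in E}\psi_\eps(h)=\psi\Delta(h),
\]
where $\Delta\colon H\to H^E$ is the diagonal map. So
$(\varphi\lambda,\psi\Delta)$ is a morphism from $\alpha^F$ to a structure
arrow, and it does not kill $(1,g)$.
\end{proof}

\begin{lemma}\label{lem:abelianize}
Let $\alpha\colon G\to H$ be an arrow with $H\in\cG$. If $g\in\ker\alpha$ is
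visible in $\alpha$, then $g$ is visible in the induced arrow $G\to H/H'$.
\end{lemma}

\begin{proof}
We use induction on $|H|$ and may assume that $H$ is nonabelian. Apply
Lemma~\ref{lem:split} with $C=H$. Let $D$ be a complement of the resulting
subgroup $F$, and let $\rho\colon H\to D$ be the projection. The map
$y\mapsto(\rho\alpha(y),y)$ and the inclusion $D\to H$ form a morphism from
$\rho\alpha\colon G\to D$ to $\alpha^F$. By Lemma~\ref{lem:girth}, $g$ is
visible in $\rho\alpha$. Since $\rho$ induces an isomorphism $H/H'\to D/D'$,
the induction hypothesis finishes the proof.
\end{proof}

The number $d$ enters through the next lemma. It shows that subgroups with few
generators need not reveal that an element lies in the derived subgroup.

\begin{lemma}\label{lem:hidden}
Let $X$ be a finite abelian group of exponent dividing $d$. There is a group
$H\in\cG$ with $X\leq H'$ such that $X$ is a retract of every subgroup
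generated by $X$ and $n$ further elements.
\end{lemma}

\begin{proof}
By taking direct products, we may assume that $X$ is cyclic of prime power
order $p^j>1$. Some $G_e'$ has an element of that order. Let $P$ be a Sylow
$p$-subgroup of $G_e$. As $P$ is abelian, $P\cap G_e'$ is the product of the
subgroups $[P,t]$, where $t$ runs over the $p'$-elements normalizing $P$. So for
one such $t$ the group
\[
 W=\{w\in[P,t]\mid w^{p^j}=1\}
\]
has exponent $p^j$. By coprime action, $t$ fixes no nonidentity element of $W$,
whence $[W,t]=W$. Identify $X$ with a direct factor of $W$.

Let $V$ be a finite set with more than $|\langle t\rangle|^n$ elements, and let
$E$ be the set of ordered pairs of distinct elements of $V$. Let
$H\leq G_e^{\,E}$ consist of all tuples $(w_{uv}t_u^{-1}t_v)_{uv\in E}$ with
$w_{uv}\in W$ and $t_v\in\langle t\rangle$. Then $W^E\leq H'$, and we embed $X$
diagonally in $W^E$. Given $n$ elements of $H$, there is a pair $uv\in E$ such
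that $t_u=t_v$ for all of them. The projection to the coordinate $uv$ maps these
elements into $W$ and fixes $X$. Composing it with a retraction $W\to X$ gives
the required map.
\end{proof}

\begin{proposition}\label{prop:necessary}
The semigroup $S$ satisfies condition $(3)$ of Theorem~\ref{thm:cr}.
\end{proposition}

\begin{proof}
Let $\alpha$ be a structure arrow and let $1\neq g\in\ker\alpha$. By
Lemma~\ref{lem:abelianize}, some morphism maps $\alpha$ onto an admissible arrow
$\beta\colon G_0\to A$, with $A$ abelian, and sends $g$ to an element
$g_0\neq1$. It induces a morphism $\alpha^\sharp\to\beta^\sharp$. So it is
enough to show that $(1,g_0)$ is visible in $\beta^\sharp$.

Apply Lemma~\ref{lem:hidden} to $X=A[d]$, and consider the arrow
\[
 \gamma\colon X\times G_0\to A\times H,\qquad (x,y)\mapsto(x\beta(y),x).
\]
The codomain of an $n$-generated subarrow lies in $A\times H_1$, where $H_1$ has
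a retraction $\rho$ onto $X$. The maps $(x,y)\mapsto y$ and
$(a,h)\mapsto a\rho(h)^{-1}$ form a morphism from this subarrow to $\beta$, and
the morphism is injective on the kernel of the subarrow. By $(\star_n)$,
$\gamma$ is admissible. By Lemma~\ref{lem:abelianize}, $(1,g_0)$ is visible in
the induced arrow $X\times G_0\to A\times H/H'$. Since $X\leq H'$, that arrow is
$(x,y)\mapsto(x\beta(y),1)$. It has $\beta^\sharp$ as a subarrow, and the result
follows.
\end{proof}

\section{Finite basability}\label{sec:pos}
We begin with the Brandt monoid. It satisfies
\begin{equation}\tag{B1}\label{B1}
 x^2\approx x^3,\qquad x^2y^2\approx y^2x^2.
\end{equation}
For a word $w$, let $\ell(w)$ denote the equation $w^2x\approx w^2x'$, and let
$r(w)$ denote $xw^2\approx x'w^2$. Consider the quasi-identities
\begin{gather}
\begin{gathered}
 x\approx yz\ \&\ x'\approx y'z'\ \&\ \ell(x)\ \&\ \ell(x')\\
 \&\ \ell(y)\ \&\ \ell(y')\ \&\ r(z)\ \&\ r(z')\ \rightarrow\ x\approx x',
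\end{gathered}\tag{B2}\label{B2}\\[4pt]
\begin{gathered}
 e^2\approx uu'\approx vv'\approx e\ \&\ eu\approx u\ \&\ ev\approx v\ \&\
 ex\approx x\ \&\ ex'\approx x'\\
 \&\ \ell(u)\ \&\ \ell(v)\ \&\ \ell(uv')\ \rightarrow\ x\approx x'.
\end{gathered}\tag{B3}\label{B3}
\end{gather}

Both hold in $B_2^1$. For \eqref{B2}, observe that at least one of $y$, $z$ and
$yz$ is idempotent. The premises then express $x$ as the product of $x'$ and a
diagonal matrix, so $x\leq x'$ entrywise. By symmetry $x=x'$. For \eqref{B3},
the elements $e,u,v$ are $\mathscr R$-related, so two of them coincide. Then one
of $u$, $v$, $uv'$ equals $e$, which gives $x=ex=ex'=x'$. The left-right dual of
\eqref{B3} also holds, because transposition is an anti-automorphism of $B_2^1$.

\begin{proposition}\label{prop:brandt}
A finite semigroup $T$ satisfying \eqref{B1}, \eqref{B2}, \eqref{B3} and the
dual of \eqref{B3} belongs to $\Q(B_2^1)$. Consequently, $B_2^1$ and $B_2$ are
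finitely q-based.
\end{proposition}

\begin{proof}
Let $x\neq x'$ in $T$, and adjoin a new identity $1$ to $T$. Among the pairs
$(e,f)$ of elements of the semilattice $E(T)\cup\{1\}$ with $exf\neq ex'f$,
choose a minimal one. It suffices to separate $exf$ from $ex'f$, so we may
assume that $x=exf$ and $x'=ex'f$. We claim that
\begin{equation}\label{eq:min}
 t\in eT\setminus\{e\}\ \Rightarrow\ t^2x=t^2x',\qquad
 t\in Tf\setminus\{f\}\ \Rightarrow\ xt^2=x't^2.
\end{equation}
Indeed, if $t\in eT$, then $t^2$ is an idempotent and $t^2\leq e$. If also
$t^2x\neq t^2x'$, minimality gives $t^2=e$, and then $t=et=t^3=e$. The second
implication is dual.

Suppose first that $x$ or $x'$ lies in the $\mathscr R$-class $R$ of $e$. Then
$e\in T$. Assume that $R$ contains three distinct elements $e,u,v$, and write
$e=uu'=vv'$ with $u',v'\in T$. Lemma~\ref{lem:sch} gives $uv'\neq e$. By
\eqref{eq:min}, all premises of \eqref{B3} hold, contradicting $x\neq x'$. Hence
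$|R|\leq2$. The homomorphism of Lemma~\ref{lem:sch} separates $x$ from $x'$,
since they act differently on $e$. The dual argument applies if $x$ or $x'$ is
$\mathscr L$-related to $f$.

Now suppose that neither $x$ nor $x'$ is $\mathscr R$-related to $e$ or
$\mathscr L$-related to $f$. Call a factorization $yz$ \emph{proper} if
$y\in eT\setminus\{e\}$ and $z\in Tf\setminus\{f\}$. If both $x$ and $x'$ had
proper factorizations, then \eqref{eq:min} and \eqref{B2} would give $x=x'$. We
may therefore assume that $x$ has none. Put
\[
 I=\{t\in T\mid et=e\},\quad J=\{t\in T\mid tf=f\},\quad
 A=\{t\in T\mid etf=x\}.
\]
These sets have three properties.
\begin{enumerate}[(i)]
\item We have $st\in A$ if and only if $(s,t)\in(I\times A)\cup(A\times J)$.
Sufficiency is clear. If $st\in A$, then $x=(es)(tf)$ is not proper, so $s\in I$
or $t\in J$, and the other factor then lies in $A$.
\item We have $st\in I$ if and only if $s,t\in I$, and dually for $J$. Again
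sufficiency is clear. If $st\in I$, then $x=(es)(tx)$. Here $tx\neq f$, because
$x$ is not $\mathscr L$-related to $f$. So $es=e$, and then $et=est=e$.
\item The set $A$ is disjoint from $I\cup J$. Otherwise $x=ef$ is idempotent,
and $x=x\cdot x$ is a proper factorization.
\end{enumerate}
Write $\chi_I,\chi_J,\chi_A$ for the characteristic functions. By (i)--(iii),
\[
 t\mapsto\begin{pmatrix}\chi_I(t)&\chi_A(t)\\0&\chi_J(t)\end{pmatrix}
\]
is a homomorphism $T\to B_2^1$. It separates $x\in A$ from $x'\notin A$.

Thus $T\in\Q(B_2^1)$, and $B_2^1$ is finitely q-based by
Lemma~\ref{lem:local}. Finally, $B_2$ satisfies
\begin{equation}\label{eq:strict}
 (x^2yx^2)^2\approx x^2yx^2.
\end{equation}
A subsemigroup of $B_2^1$ satisfying \eqref{eq:strict} either lies in $B_2$ or
is a semilattice. So this identity defines $\Q(B_2)$ within $\Q(B_2^1)$.
\end{proof}

For completely regular semigroups, we must bound the size of an obstruction to
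the existence of a morphism. The following lemma does the job that Dickson's
lemma does in~\cite{gz}. It is a standard consequence of duality for modules;
compare~\cite[Section~1.3]{pre}.

\begin{lemma}\label{lem:module}
For each finite module $M_0$ over a finite ring $\Lambda$, there is an integer
$s$ with the following property. Let $Y$ be a subset of a finite
$\Lambda$-module $M$. If a map $j\colon Y\to M_0$ does not extend to a
homomorphism on $M$, then it does not extend to some submodule generated by $Y$
and $s$ further elements.
\end{lemma}

\begin{proof}
Let $M_0^*=\operatorname{Hom}(M_0,\mathbb Q/\mathbb Z)$, and fix a presentation
$\Lambda^s\to\Lambda^t\to M_0^*\to0$. The restrictions to $Y$ of homomorphisms
$h\colon M\to M_0$ form a subgroup of $M_0^Y$ that omits $j$. So there are
$\chi_y\in M_0^*$ such that $\sum_{y\in Y}\chi_y(h(y))=0$ for every $h$, while
$\sum_{y\in Y}\chi_y(j(y))\neq0$.

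Every character of $M_0^*\otimes_\Lambda M$ has the form
$\chi\otimes y\mapsto\chi(h(y))$. Hence $\sum\chi_y\otimes y=0$. The tensor
product is the cokernel of a map $M^s\to M^t$, so this equality is witnessed by
$s$ elements of $M$. It therefore holds in $M_0^*\otimes_\Lambda M_1$, where
$M_1$ is generated by these elements and $Y$. Consequently $j$ does not extend
to $M_1$.
\end{proof}

We shall also use the transfer $V\colon X\to P$ of a finite group $X$ into an
abelian Sylow subgroup $P$. Choose $k$ with $k\,|X:P|\equiv1\pmod{|P|}$. Then
\begin{equation}\label{eq:transfer}
 V(y)^k\in y\,(P\cap X')\qquad(y\in P),
\end{equation}
and $V$ kills the Sylow subgroups for all other primes.

\begin{proposition}\label{prop:sufficient}
Let $S$ be as in Lemma~\ref{lem:star}. If the subgroups of $S$ are solvable and
condition $(3)$ of Theorem~\ref{thm:cr} holds, then $(\star_n)$ holds for all
sufficiently large $n$.
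\end{proposition}

\begin{proof}
Throughout the proof, \emph{bounded} means bounded in terms of $S$ alone. A
morphism $\alpha\to\alpha_1$ induces a morphism
$\alpha^\sharp\to\alpha_1^\sharp$. So condition (3) extends to all arrows
$\alpha\colon G\to H$, in the following form:
\begin{itemize}
\item[$(3')$] if $g\in\ker\alpha$ is visible in $\alpha$, then $(1,g)$ is
visible in $\alpha^\sharp$, and in particular $g$ is visible in $G\to H/H'$.
\end{itemize}

Let $\alpha\colon G\to H$ be an arrow between members of $\cG$ whose
$n$-generated subarrows are admissible. Suppose that $\alpha$ is not
admissible. The elements of $\ker\alpha$ that are not visible form a nontrivial
normal subgroup of $G$. Let $N$ be a minimal normal subgroup of $G$ inside it,
and put $K=C_G(N)$. Since $G$ is solvable, $N\leq K$. Some homomorphism $G\to S$
is nonconstant on $N$. Its kernel meets $N$ trivially and hence centralizes $N$.
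So $|N|\leq|S|$ and $|G:K|\leq|S|$.

A \emph{configuration} consists of the following data:
\begin{itemize}
\item a subarrow $\beta\colon G_0\to A$ of a structure arrow, with $A$ abelian;
\item an abelian normal subgroup $C$ of $G_0$;
\item a homomorphism $\kappa\colon G\to G_0/C$ that kills $K$, by which we
regard $C$ as a $G$-module;
\item an embedding of $G$-modules $\iota\colon N\to C$ with $\beta\iota$
trivial.
\end{itemize}
The number of configurations is bounded. A \emph{realization} of a
configuration on a subarrow $G_1\to H_1$ of $\alpha$ is a morphism
$(\varphi,\psi)$ from that subarrow to $\beta$ such that $\varphi$ lifts
$\kappa|_{G_1}$ and agrees with $\iota$ on $N\cap G_1$. Realizations restrict to
smaller subarrows.

\smallskip
\emph{Step 1. An admissible subarrow $G_1\to H_1$ with $N\leq G_1$ and $G_1K=G$
realizes some configuration.}

The group $N$ is a minimal normal subgroup of $G_1$. By $(3')$, there is a
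morphism $(\varphi,\psi)$ to a subarrow $\beta\colon G_0\to A$ of a structure
arrow such that $A$ is abelian and $\varphi$ is injective on $N$. Choose it with
$|G_0|$ least, so that $G_0=\varphi(G_1)$. Put $C=\varphi(K\cap G_1)$. Then $C$
is normal in $G_0$ and $\varphi(N)\leq Z(C)$.

Suppose that $C$ is nonabelian. Lemma~\ref{lem:split} gives a retraction $\rho$
of $G_0$ onto a proper subgroup, whose kernel lies in $C'$ and meets
$\varphi(N)$ trivially. Since $A$ is abelian, $\beta\rho=\beta$. Then
$(\rho\varphi,\psi)$ contradicts the choice of $G_0$. So $C$ is abelian. Take
$\iota=\varphi|_N$, and let $\kappa$ be induced by $\varphi$ through the
isomorphism $G/K\cong G_1/(K\cap G_1)$.

\smallskip
Let $m$ be a common exponent of the subgroups of $S$. For each prime $p$
dividing $m$, fix Sylow $p$-subgroups $P_p\leq G$ and $Q_p\leq H$ with
$\alpha(P_p)\leq Q_p$. These groups are abelian.

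\smallskip
\emph{Step 2. If $n$ is large enough, then a single configuration is realized
on all the subarrows $P_p\to Q_p$.}

Consider a configuration that is not realized on one of these subarrows, say
$P\to Q$. Let $Y$ be the union of $N\cap P$ and a transversal of $K\cap P$ in
$P$. Let $P_1\to Q_1$ be a subarrow of $P\to Q$ with $Y\subseteq P_1$. A
realization on it amounts to a commutative diagram
\[
\begin{array}{ccccc}
 K\cap P_1&\longrightarrow&P_1&\longrightarrow&Q_1\\
 \downarrow&&\downarrow&&\downarrow\\
 C\cap P_0&\longrightarrow&P_0&\longrightarrow&A
\end{array}
\]
in which $P_0$ is an abelian subgroup of $G_0$ and the values on $Y$ are
compatible with $\kappa$ and $\iota$. The rows are modules over the ring of
triangular $3\times3$ matrices over $\mathbb Z/m\mathbb Z$, and the diagram is a
module homomorphism.

There are boundedly many choices of $P_0$ and of compatible values on $Y$. None
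of them extends to the module $K\cap P\to P\to Q$. Apply Lemma~\ref{lem:module}
to each choice and collect the resulting generators. We obtain a subarrow with
boundedly many generators on which the configuration is not realized.

Suppose that this happens for every configuration. All these subarrows,
together with $N$ and a transversal of $K$ in $G$, generate a subarrow with
boundedly many generators that realizes no configuration. For large $n$ this
subarrow is admissible, contrary to Step~1.

\smallskip
Fix a configuration as in Step~2, with realizations $(\varphi_p,\psi_p)$ on
$P_p\to Q_p$.

\smallskip
\emph{Step 3. There are homomorphisms $\varphi\colon G\to G_0$ and
$\psi\colon H\to A$ such that $\varphi|_N=\iota$ and
$\beta\varphi\equiv\psi\alpha$ modulo $A[d]$.}

Put $\overline G=G/N$ and $\overline P_p=P_pN/N$. The graph of $\iota$ is a
normal subgroup of
\[
 \{(y,z)\in G\times G_0\mid\kappa(y)=zC\},
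\]
and the quotient is an extension of $\overline G$ with abelian kernel $C$. The
graph of $\varphi_p$ splits this extension over $\overline P_p$. So its class in
$H^2(\overline G,C)$ vanishes on a Sylow subgroup for each prime, and is
therefore zero~\cite[Section~III.10]{bro}. A splitting gives a homomorphism
$\varphi_0\colon G\to G_0$ that lifts $\kappa$ and extends $\iota$.

The map $\delta_p(y)=\varphi_p(y)\varphi_0(y)^{-1}$ is a $1$-cocycle $P_p\to C$.
It is trivial on $N\cap P_p$, so we may regard it as a cocycle on
$\overline P_p$. Let $V_p\colon\overline G\to\overline P_p$ and $k_p$ be as in
\eqref{eq:transfer}. Choose a cocycle $\delta\colon\overline G\to C$
representing the class
\[
 \sum_p k_p\operatorname{cor}[\delta_p]\in H^1(\overline G,C),
\]
where $\operatorname{cor}$ is corestriction. Then
$\varphi(y)=\delta(yN)\varphi_0(y)$ defines a homomorphism $G\to G_0$ that
extends $\iota$.

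Since $A$ is abelian, $\beta$ is a module homomorphism from $C$ to the trivial
module $A$. Corestriction commutes with $\beta$, and for trivial coefficients it
is composition with the transfer~\cite[Section~III.9]{bro}. Hence
\[
 \beta\delta=\prod_p(\beta\delta_pV_p)^{k_p}.
\]
The derived subgroups of $G$, $\overline G$ and $H$ have exponent dividing $d$,
because $G,H\in\cG$. By \eqref{eq:transfer}, $\beta\delta\equiv\beta\delta_p$
modulo $A[d]$ on $\overline P_p$. Thus $\beta\varphi\equiv\beta\varphi_p$ on
$P_p$.

In the same way, let $W_p\colon H\to Q_p$ be the transfer, with exponent $l_p$
as in \eqref{eq:transfer}, and put $\psi=\prod_p(\psi_pW_p)^{l_p}$. Then
$\psi\equiv\psi_p$ modulo $A[d]$ on $Q_p$. Since
$\beta\varphi_p=\psi_p\alpha$, the homomorphisms $\beta\varphi$ and $\psi\alpha$
agree modulo $A[d]$ on every $P_p$. These subgroups generate $G$, so Step~3 is
proved.

\smallskip
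The map $y\mapsto\bigl(\psi\alpha(y)\,\beta\varphi(y)^{-1},\varphi(y)\bigr)$ and
the map $\psi$ now form a morphism $\alpha\to\beta^\sharp$. It sends a
nonidentity element $g\in N$ to $(1,\iota(g))$. This element is visible in
$\beta^\sharp$ by $(3')$, since $\beta$ is admissible. So $g$ is visible in
$\alpha$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Apply Proposition~\ref{prop:L} and its dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Suppose that $S$ embeds in a finitely q-based finite semigroup. By
Lemma~\ref{lem:simple}, condition (2) holds and $E(S)$ is a band. By
Theorem~\ref{thm:L}, this band is normal.

Conversely, assume (1) and (2). Let $G$ be the direct product of the maximal
subgroups of $S$, and let $G^0$ be $G$ with a zero adjoined. Then $S$ embeds in
$U=S\times G^0$, which satisfies (1) and (2) and is not completely simple. The
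arrow $G\to1$ is a subarrow of a structure arrow of $U$, and every group in
$\Q(U)$ is separated by homomorphisms into $G$. So every arrow between finite
groups in $\Q(U)$ is admissible with respect to $U$. By Lemma~\ref{lem:star},
$U$ is finitely q-based.

For the last assertion we may assume (1) and (2). If $S$ is completely simple,
then (3) is vacuous and $S$ is finitely q-based by~\cite{sap80}. Otherwise
combine Lemma~\ref{lem:star} with Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Clearly (1) implies (2). Assume (2). If $S$ is a regular monoid, then by
Theorem~\ref{thm:L} no two distinct idempotents of $S$ are $\mathscr L$-related
or $\mathscr R$-related. So $S$ is inverse in either case, and
Proposition~\ref{prop:inverse} gives (3).

Assume (3). Then $S$ is inverse. If $S$ is a semilattice, it is finitely
q-based. Otherwise consider any nonidempotent $a\in S$. In each coordinate,
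either $a=a^{-1}$ is idempotent or $\{a,a^{-1}\}=\{E_{12},E_{21}\}$. So $a$ and
$a^{-1}$ generate a copy of $B_2$. If $S$ satisfies \eqref{eq:strict}, it
follows that $\Q(S)=\Q(B_2)$. If it does not, we can choose $a$ in $eSe$ for some
idempotent $e$. Then $a$, $a^{-1}$ and $e$ generate a copy of $B_2^1$, and
$\Q(S)=\Q(B_2^1)$. In both cases Proposition~\ref{prop:brandt} gives (1).
\end{proof}

\end{document}
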